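\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\A{\mathcal{A}}
\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\DeclareMathOperator{\Lim}{Lim}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{Tauberian convolution operators on $L_1(G)$ and convolutions with
dense range on $L_\infty(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $G$ is a compact abelian group, then every Tauberian convolution operator
on $L_1(G)$ is Fredholm. This answers a question of Cely, Galego and
Gonz\'alez. It follows that, for every locally compact abelian group $G$, a
convolution operator on $L_\infty(G)$ with norm dense range is invertible.
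Both statements fail for $G=SO(3)\times SO(3)$.
\end{abstract}

\section{Introduction}

An operator $T:X\to Y$ between Banach spaces is Tauberian if $T^{**}$ maps
$X^{**}\setminus X$ into $Y^{**}\setminus Y$. The obvious examples are the
upper semi-Fredholm operators, that is, those with closed range and finite
dimensional null space. When $X$ is the $L_1$ space of a finite measure, $T$
is Tauberian exactly when it is bounded below on the functions of
sufficiently small support \cite[Chapter 4]{gon}. Gonz\'alez and
Mart\'inez-Abej\'on asked whether a Tauberian operator on $L_1$ has to be
upper semi-Fredholm \cite[Problem 1]{gon}, and Johnson, Nasseri, Schechtman
and Tkocz \cite{jnst} showed that it need not be. Their idea was to express
the Tauberian property through a fixed finite number of disjoint vectors. In
that form it passes to ultraproducts, and it is satisfied uniformly by the
expander matrices of \cite{bgiks}, which have large null spaces. They also
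obtained an injective operator on $\ell_\infty$ whose range is dense and
proper.

Now let $G$ be a locally compact abelian group, and for a measure
$\mu\in M(G)$ let $T_\mu f=\mu*f$ on $L_1(G)$. Cely, Galego and Gonz\'alez
\cite{cgg1} raised the question whether $T_\mu$ is Fredholm whenever it is
Tauberian; see also the survey \cite{survey}. They proved that a Tauberian
$T_\mu$ is invertible if $G$ is not compact. For compact $G$ they obtained a
positive answer when $\mu$ has no singular continuous part, and when $T_\mu$
has closed range. (The convolution operators with closed range are described
by the theorem of Host and Parreau \cite{hp}.) In \cite{cgg2} they proved that
$T_\mu$ is Fredholm whenever its adjoint is Tauberian. As far as we know, the
question has remained open for general measures on compact groups, the circle
included. The case left over is the one in which the Wiener--Pitt phenomenon
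occurs: the Fourier transform of $\mu$ can be bounded away from zero although
$\mu$ is not invertible, even modulo $L_1(G)$.

Our main result, Theorem \ref{main}, is a positive answer for all compact
abelian groups and all measures. More generally, it says that every Tauberian
operator from $L_1(G)^n$ into $L_1(G)^k$ given by a matrix of measures is upper
semi-Fredholm. One consequence is that $\mu*L_\infty(G)$ is norm dense in
$L_\infty(G)$ only if $\mu$ is invertible.

We use the ultraproduct idea of \cite{jnst} to get a positive result. It shows
that the approximate null vectors of a Tauberian $T_\mu$ form a space of non
trivial type, and so the action of a measure on this space is controlled by
its Fourier transform. Independently, we show that deleting certain pieces of
$\mu$ turns $T_\mu$ into an operator that is bounded below on all of $L_1(G)$.
A compactness argument then finds such a piece that nearly annihilates some
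approximate null vector, which is impossible.

Commutativity is essential. In Section \ref{examples} we carry out a
translation invariant version of the construction in \cite{jnst} on groups
with a spectral gap. It yields a Tauberian convolution operator on
$L_1(SO(3)\times SO(3))$ with infinite dimensional null space. It also shows
that, among compact groups with finitely many components, the matrix version
of our theorem holds precisely for those whose identity component is abelian.

\section{The abelian case}

Scalars are complex and groups are written multiplicatively. The normalized
Haar measure of a compact group is denoted by $m$. We start by recording what
we need from \cite{gon} and \cite{jnst}. An operator $T$ on an $L_1$ space is
called $(r,N)$-Tauberian if among any $N$ disjoint unit vectors there is one,
say $x$, with $\|Tx\|\ge r$. By \cite[Lemma 1]{jnst}, $T$ is Tauberian iff it
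is $(r,N)$-Tauberian for some $r>0$ and $N$. By \cite[Lemma 2]{jnst}, the
ultrapowers of an $(r,N)$-Tauberian operator are $(r,N)$-Tauberian.

\begin{lm}\label{local}
Let $X$ be the $L_1$ space of a finite measure and let $T:X\to Y$ be an
operator.

{\rm (a)} $T$ is Tauberian iff there are $r,c>0$ such that
$\|Tf\|\ge r\|f\|$ whenever the support of $f$ has measure at most $c$.

{\rm (b)} If $T$ is Tauberian and $\U$ is a free ultrafilter on $\mathbb N$,
then the null space of the ultrapower $T_\U$ has type $p$ for some $1<p\le2$.
\end{lm}
\pf (a) If $r$ and $c$ exist, then $T$ is $(r,N)$-Tauberian for large $N$,
because one of $N$ disjoint sets must have small measure. If they do not exist,
there are unit vectors $f_l$ with $\|Tf_l\|\to0$ whose supports have measure
tending to zero. A subsequence of $(f_l)$ differs from a sequence of disjoint
unit vectors by a norm null sequence, so $T$ is not $(r,N)$-Tauberian for any
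$r$ and $N$.

(b) The ultrapower $X_\U$ is an $L_1$ space and $T_\U$ is Tauberian, so its
null space is reflexive. By Rosenthal's theorem \cite{ros}, a reflexive
subspace of an $L_1$ space has type $p$ for some $p>1$. \qed

For a compact group $G$, give $L_1(G)^n$ the norm $\|f\|=\int|f|\,dm$, where
$|f|=\sum_j|f_j|$. A {\em convolution operator} from $L_1(G)^n$ into
$L_1(G)^k$ is one of the form
\[
T_\mu f=\Big(\sum_{j=1}^n\mu_{ij}*f_j\Big)_{i=1}^k,
\]
where $\mu=(\mu_{ij})$ is a matrix with entries in $M(G)$. By Wendel's theorem
\cite{wendel}, these are exactly the operators that commute with right
translations. Put $\sigma=\sum_{i,j}|\mu_{ij}|$ and write $d\mu=u\,d\sigma$.
Each matrix $u(x)$ is a contraction from $\ell_1^n$ to $\ell_1^k$, and
\[
T_\mu f(y)=\int u(x)f(x^{-1}y)\,d\sigma(x).
\]

In the next three lemmas $G$ is an infinite compact abelian group with dual
group $\G$, and $T_\mu$ is a fixed Tauberian convolution operator. By Lemma
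\ref{local} there are $r,c>0$ such that
\begin{equation}\label{small}
\|T_\mu f\|\ge r\|f\|\quad\text{if $f$ vanishes off a set of measure at
most $c$.}
\end{equation}
Let $\X$ be the set of weak$^*$ cluster points in $L_\infty(\sigma)$ of the
characters $\g$ as $\g\to\infty$ in $\G$. This is a non empty weak$^*$ compact
subset of the unit ball, stable under complex conjugation and under
multiplication by characters. Since multiplication is separately weak$^*$
continuous, $\X$ is closed under products. In particular, $|\chi|^2\in\X$
whenever $\chi\in\X$.

The elements of $\X$ come from generalized characters of $M(G)$. Studying them
by means of Riesz products is a classical method, for which we refer to
\cite{hp} and \cite{hmp}. We also use, in a finite form, the familiar fact
that Riesz products with different parameters are mutually singular \cite{bm}.
The point of the next proof is to average over the parameter against $dt/t$.
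This produces a function that is concentrated on a small set and is almost
unchanged when the parameter is rescaled.

\begin{lm}\label{riesz}
Let $\chi\in\X$, and let $h$ be the indicator function of $\{\chi\ne0\}$. Then
$\|T_{h\mu}f\|\ge r\|f\|$ for every $f\in L_1(G)^n$.
\end{lm}
\pf Let $\varphi$ be a Borel version of $|\chi|^2$ with values in $[0,1]$. We
first find a free ultrafilter $\V$ on $\G$ and a number $v\in\{\frac12,1\}$
such that, along $\V$,
\begin{equation}\label{limits}
\begin{gathered}
\g\to\varphi\ \text{ and }\ \bar\g\to\varphi
 \quad\text{weak$^*$ in }L_\infty(\sigma),\\
\operatorname{Re}\g\to0\ \text{ and }\ (\operatorname{Re}\g)^2\to v
 \quad\text{weak$^*$ in }L_\infty(m).
\end{gathered}
\end{equation}
Take a free ultrafilter $\W$ on $\G$ along which $\g\to\chi$, and define $\V$
by
\[
\lim_{\g,\V}Q(\g)=\lim_{\beta,\W}\ \lim_{\beta',\W}Q(\bar\beta\beta')
\]
for bounded functions $Q$ on $\G$. Then $\V$ is free, the first line of
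(\ref{limits}) holds, and $\operatorname{Re}\g\to0$ by the Riemann--Lebesgue
lemma. If $\beta^2$ is constant on a member of $\W$, then $\g^2=1$ on a member
of $\V$, and we take $v=1$. Otherwise $\beta^2\to\infty$ along $\W$, hence
$\g^2\to\infty$ along $\V$, and
$(\operatorname{Re}\g)^2=(1+\operatorname{Re}\g^2)/2\to\frac12$.

Fix a natural number $N$ and $0<a<1$, and put $L=\log(1/a)$. For
$\g_1,\dots,\g_N\in\G$ and $-1\le t\le1$ let
\[
X_l=\operatorname{Re}\g_l,\qquad S=\frac1N\sum_{l=1}^NX_l,\qquad
R_t=\prod_{l=1}^N(1+tX_l)\ge0.
\]
Write $\Lim$ for the iterated limit along $\V$ in the variables
$\g_1,\dots,\g_N$. It is the limit along an ultrafilter on $\G^N$. Taking one
variable at a time in (\ref{limits}), we see that for every compact set
$\mathcal C\subset L_1(G)$,
\begin{equation}\label{mass}
\Lim\Big(\max_{|t|\le1,\ w\in\mathcal C}
\Big|\int wR_t\,dm-\int w\,dm\Big|\Big)=0.
\end{equation}
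The uniformity holds because $R_t$ is a polynomial in $t$ of degree at most
$N$, and $R_t\le2^N$. In the same way, for $0\le w\in L_1(G)$,
\begin{equation}\label{var}
\Lim\Big(\max_{|t|\le1}\int w\,(S-tv)^2R_t\,dm\Big)\le\frac4N\int w\,dm.
\end{equation}
Indeed, expand $(S-tv)^2=N^{-2}\sum_{l,l'}(X_l-tv)(X_{l'}-tv)$. The terms with
$l\ne l'$ disappear in the limit, since $(X_l-tv)(1+tX_l)\to0$ weak$^*$ in
$L_\infty(m)$. For the other terms use $(X_l-tv)^2\le4$ and (\ref{mass}).

For $0\le s\le1$ define
\[
F_s=\frac1{2L}\int_a^1(R_{st}-R_{-st})\,\frac{dt}t,\qquad F=F_1,\qquad
F^\pm=\frac1{2L}\int_a^1R_{\pm t}\,\frac{dt}t.
\]
Thus $F_0=0$ and $F=F^+-F^-$. It suffices to prove the lemma when the
coordinates of $f$ are trigonometric polynomials. We do this by estimating
$\|T_\mu(Ff)\|$ from both sides.

For the upper estimate, set
\[
g(y)=\int u(x)f(x^{-1}y)F_{\varphi(x)}(y)\,d\sigma(x).
\]
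We claim that $\Lim\|T_\mu(Ff)-g\|=0$. For $\e\in\{-1,0,1\}^N$ write
$\g^\e=\prod_l\g_l^{\e_l}$ and $|\e|=\sum_l|\e_l|$. Then
$F_s=\sum_{\e\ne0}b_\e s^{|\e|}\g^\e$, where the coefficients $b_\e$ do not
depend on $s$ or on the characters. By linearity we may check the claim for
$f=\beta\xi$ with $\beta\in\G$ and $\xi\in\C^n$. In that case
\[
T_\mu(Ff)-g=\sum_{\e\ne0}b_\e\,\beta\g^\e
\int\bar\beta\,\big(\overline{\g^\e}-\varphi^{|\e|}\big)\,u\xi\,d\sigma,
\]
and each of the finitely many integrals tends to zero by (\ref{limits}). This
proves the claim.

Since $F_0=0$, we have
\[
g(y)-F(y)\,T_{h\mu}f(y)=\int_{\{\varphi>0\}}
u(x)f(x^{-1}y)\big(F_{\varphi(x)}(y)-F(y)\big)\,d\sigma(x).
\]
For $0<s\le1$ let $J_s$ be the symmetric difference of $[sa,s]$ and $[a,1]$. A
change of variable gives
\[
|F_s-F|\le\frac1{2L}\int_{J_s}(R_t+R_{-t})\,\frac{dt}t,\qquad
\int_{J_s}\frac{dt}t=2\min\{L,\log(1/s)\}.
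\]
Apply (\ref{mass}) to the compact set of translates of $|f|$. We obtain
\[
\Lim\|g-F\,T_{h\mu}f\|\le\omega(a)\|f\|,\qquad
\omega(a):=2\int_{\{\varphi>0\}}
\min\Big\{1,\frac{\log(1/\varphi)}{L}\Big\}\,d\sigma.
\]
By dominated convergence, $\omega(a)\to0$ as $a\to0$. Also
$\Lim\|F\,T_{h\mu}f\|\le\|T_{h\mu}f\|$, by (\ref{mass}) and the inequality
$|F|\le F^++F^-$. Altogether,
\begin{equation}\label{upper}
\Lim\|T_\mu(Ff)\|\le\|T_{h\mu}f\|+\omega(a)\|f\|.
\end{equation}

For the lower estimate, put
\[
A_\pm=\{\pm S\ge av/2\},\qquad A=A_+\cup A_-,\qquad \eta=\frac{16}{Na^2v^2}.
\]
From (\ref{var}) with $w=1$ and $t=0$ we get $\Lim m(A)\le\eta$. If
$a\le t\le1$, then $|S\mp tv|\ge av/2$ outside $A_\pm$. So (\ref{mass}) and
(\ref{var}) yield
\[
\Lim\int|f|F^\pm\,dm=\frac12\|f\|,\qquad
\Lim\int_{G\setminus A_\pm}|f|F^\pm\,dm\le\frac\eta2\|f\|.
\]
The sets $A_+$ and $A_-$ are disjoint, and therefore
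\[
\Lim\|1_AFf\|\ge(1-2\eta)\|f\|,\qquad
\Lim\|1_{G\setminus A}Ff\|\le\eta\|f\|.
\]
When $N$ is so large that $\eta<c$, we may apply (\ref{small}) to $1_AFf$ and
conclude that
\[
\Lim\|T_\mu(Ff)\|\ge\big(r(1-2\eta)-\eta\|\sigma\|\big)\|f\|.
\]
Compare this with (\ref{upper}), let $N\to\infty$, and then let $a\to0$. \qed

Fix a free ultrafilter $\U$ on $\mathbb N$, and let $Z$ be the null space of
$(T_\mu)_\U$ in the ultrapower of $L_1(G)^n$. A scalar measure $\nu\in M(G)$
acts on this ultrapower by $\nu*(f_l)_l=(\nu*f_l)_l$. Because $G$ is abelian,
$Z$ is invariant under this action. The next lemma combines Rosenthal's theorem
with translation invariance, in the spirit of the proof by Bachelis and
Ebenstein \cite{be} that a $\Lambda(1)$ set is a $\Lambda(p)$ set for some
$p>1$.

\begin{lm}\label{power}
There are $C<\infty$ and $0<\theta<1$ such that
\[
\|\nu*f\|\le C\|\nu\|^{1-\theta}\|\hat\nu\|_\infty^\theta\,\|f\|
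\qquad(\nu\in M(G),\ f\in Z).
\]
\end{lm}
\pf By Lemma \ref{local}, $Z$ has type $p$ for some $1<p\le2$, say with
constant $C_p$. Put $\theta=1-1/p\le\frac12$. We may assume that $\|\nu\|=1$
and that $f=(f_l)$ with $\|f_l\|=1$ for all $l$. Fix a natural number $q$ and
let
\[
M_l=\int_{G^q}\max_{i\le q}|f_l|(x_i)\,dm(x_1)\cdots dm(x_q).
\]
By averaging, there are $x_{l,1},\dots,x_{l,q}\in G$ with
$\int\max_i|f_l|(x_{l,i}y)\,dm(y)\ge M_l$. The unit vectors
$f^{(i)}=(f_l(x_{l,i}\,\cdot))_l$ belong to $Z$. For vectors $z_i$ in any normed
space and independent random signs we have
$\max_i\|z_i\|\le\E\|\sum_i\pm z_i\|$. Applying this pointwise in $\ell_1^n$
gives
\[
\lim_\U M_l\le\E\Big\|\sum_{i=1}^q\pm f^{(i)}\Big\|\le C_pq^{1/p}.
\]
The set $E_l=\{|f_l|>q\}$ has measure at most $1/q$. Restrict the integral
defining $M_l$ to the points with exactly one coordinate in $E_l$. This shows
that
\[
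M_l\ge q\,(1-m(E_l))^{q-1}\|1_{E_l}f_l\|\ge\frac qe\,\|1_{E_l}f_l\|,
\]
and so $\lim_\U\|1_{E_l}f_l\|\le eC_pq^{-\theta}$. Each coordinate of
$1_{G\setminus E_l}f_l$ has $L_2$ norm at most $\sqrt q$. Hence, by Parseval's
identity,
\[
\|\nu*f\|\le n\sqrt q\,\|\hat\nu\|_\infty+eC_pq^{-\theta}.
\]
The choice $q=\lceil1/\|\hat\nu\|_\infty\rceil$ finishes the proof. \qed

For $\nu\in M(G)$ put $\rho(\nu)=\limsup_{\g\to\infty}|\hat\nu(\g)|$. Suppose
that a multiplicative functional is dominated by a power of $\rho$. Then every
piece of $\sigma$ on which it is non zero is detected by some element of $\X$.
We need one element of $\X$ that detects all these pieces at once. It is found
by testing the functional on long convolution products.

\begin{lm}\label{support}
Let $\theta>0$, and let $\psi$ be a multiplicative linear functional on $M(G)$
such that $|\psi(\nu)|\le\rho(\nu)^\theta$ whenever $\|\nu\|\le1$. Then there is
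$\varphi\in\X$ such that $\psi(\nu)=0$ for every $\nu\ll\sigma$ concentrated on
$\{\varphi=0\}$.
\end{lm}
\pf There is $\kappa\in L_\infty(\sigma)$ with $|\kappa|\le1$ such that
$\psi(w\sigma)=\int w\kappa\,d\sigma$ for $w\in L_1(\sigma)$. We have to find
$\varphi\in\X$ that is non zero almost everywhere on $\{\kappa\ne0\}$, and we
may assume that $\kappa\ne0$. Let $\lambda$ be the probability measure
proportional to $|\kappa|\sigma$. Since $t\log t$ is bounded on $(0,1]$, the
number $b=-\int\log|\kappa|\,d\lambda$ is finite.

For a finite Borel partition $\A$ of $G$ and $w\in L_\infty(\sigma)$ with
$0\le w\le1$, define
\[
I_\A(w)=\sum_{A\in\A}\lambda(A)\,
\log\Big(\frac1{\lambda(A)}\int_Aw\,d\lambda\Big)\in[-\infty,0].
\]
Here and below, cells with $\lambda(A)=0$ are omitted. The function $I_\A$ is
weak$^*$ continuous into $[-\infty,0]$. By concavity of the logarithm, it
decreases when $\A$ is refined, and $I_\A(|\kappa|)\ge-b$.

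Fix $\A$. For $A\in\A$ the measure
$\nu_A=\lambda(A)^{-1}1_A(\bar\kappa/|\kappa|)\lambda$ has norm one, and
\[
\psi(\nu_A)=\frac1{\lambda(A)}\int_A|\kappa|\,d\lambda>0.
\]
Given a natural number $q$, put $q_A=\lceil q\lambda(A)\rceil$, and let $\nu$ be
the convolution product of the measures $\nu_A^{*q_A}$, $A\in\A$. Choose a net
of characters tending to infinity along which $|\hat\nu(\g)|\to\rho(\nu)$ and
$\bar\g$ converges weak$^*$ to some $\chi\in\X$. By the Cauchy--Schwarz
inequality,
\[
\rho(\nu)=\prod_{A\in\A}\Big|\int\chi\,d\nu_A\Big|^{q_A}
\le\exp\Big(\frac q2\,I_\A(|\chi|^2)\Big).
\]
Since $\psi$ is multiplicative, the hypothesis gives
\[
\sum_{A\in\A}\frac{q_A}q\log\psi(\nu_A)\le\frac\theta2\,I_\A(|\chi|^2).
\]
As $q\to\infty$, the left side tends to $I_\A(|\kappa|)\ge-b$. Recalling that
$|\chi|^2\in\X$, we see that the weak$^*$ compact set
\[
\X_\A=\{\varphi\in\X:\ \varphi\ge0,\ I_\A(\varphi)\ge-2(b+1)/\theta\}
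\]
is not empty. These sets decrease under refinement, so some $\varphi$ belongs
to all of them. For the partition of $G$ into $\{\varphi=0\}$ and its
complement, the finiteness of $I_\A(\varphi)$ forces
$\lambda(\{\varphi=0\})=0$. \qed

The last ingredient is a theorem of \.Zelazko \cite{zel}. Let $\psi_0$ be a
point of the Shilov boundary of a commutative unital Banach algebra
$\mathcal B$, and let $a_1,\dots,a_q\in\ker\psi_0$. Then
\[
\inf\Big\{\sum_{i=1}^q\|a_ib\|:\ b\in\mathcal B,\ \|b\|=1\Big\}=0.
\]

\begin{thm}\label{main}
Let $G$ be a compact abelian group. Every Tauberian convolution operator
$T_\mu:L_1(G)^n\to L_1(G)^k$ is upper semi-Fredholm. If $k=n$, it is Fredholm
of index zero.
\end{thm}
\pf We may assume that $G$ is infinite. For a finite set $\Lambda\subset\G$ let
$e_\Lambda=\delta_1-\sum_{\g\in\Lambda}\g m$, where $\delta_1$ is the unit of
$M(G)$. Convolution by $e_\Lambda$ projects $L_1(G)^n$ onto the finite
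codimensional subspace $X_\Lambda$ of functions whose Fourier transform
vanishes on $\Lambda$. Trigonometric polynomials are dense in $X_\Lambda$. We
show that $T_\mu$ is bounded below on some $X_\Lambda$.

Suppose not. Then we can choose inductively trigonometric polynomials $f_l$ of
norm one, with pairwise disjoint spectra, such that $\|T_\mu f_l\|\to0$. The
vector $(f_l)$ shows that the closed $M(G)$-invariant subspace
\[
Z_0=\{f\in Z:\ (\g m)*f=0\text{ for all }\g\in\G\}
\]
is non zero. Let $\pi(\nu)$ be the operator of convolution by $\nu$ on $Z_0$,
and let $\mathcal B$ be the norm closure of $\pi(M(G))$. This is a commutative
unital Banach algebra. Take $\psi_0$ in its Shilov boundary and put
$\psi=\psi_0\circ\pi$.

Note that $\pi(e_\Lambda)$ is the identity. So if $\|\nu\|\le1$, then Lemma
\ref{power}, applied to $\nu^{*q}*e_\Lambda$, gives
\[
|\psi(\nu)|^q\le\|\pi(\nu^{*q}*e_\Lambda)\|
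\le C\|e_\Lambda\|^{1-\theta}\sup_{\g\notin\Lambda}|\hat\nu(\g)|^{q\theta}.
\]
Take $q$-th roots, let $q\to\infty$, and then take the infimum over $\Lambda$.
We get $|\psi(\nu)|\le\rho(\nu)^\theta$. Let $\varphi\in\X$ be given by Lemma
\ref{support}, and let $h$ be the indicator function of $\{\varphi\ne0\}$. Then
$\psi((1-h)\mu_{ij})=0$ for all $i$ and $j$.

By \.Zelazko's theorem there is $b\in\mathcal B$ of norm one such that
\[
\sum_{i,j}\|\pi((1-h)\mu_{ij})\,b\|<r/2.
\]
Choose a unit vector $f'\in Z_0$ for which $f=bf'$ has norm at least $\frac12$.
Since $(T_\mu)_\U f=0$,
\[
\|(T_{h\mu})_\U f\|=\|(T_{(1-h)\mu})_\U f\|
\le\sum_{i,j}\|((1-h)\mu_{ij})*f\|<r/2\le r\|f\|.
\]
This contradicts Lemma \ref{riesz}.

Thus $T_\mu$ is bounded below on some $X_\Lambda$, and hence is upper
semi-Fredholm. If $k=n$, the matrices $\hat\mu(\g)$, $\g\notin\Lambda$, are
injective and therefore invertible. The closed subspace $T_\mu X_\Lambda$ of
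$X_\Lambda$ then contains all trigonometric polynomials in $X_\Lambda$, so it
equals $X_\Lambda$. The finite dimensional null space of the projection onto
$X_\Lambda$ is also invariant under $T_\mu$, so the index is zero. \qed

\begin{co}\label{lca}
Let $G$ be a locally compact abelian group and let $\mu\in M(G)$.

{\rm (a)} The operator $T_\mu$ on $L_1(G)$ is Tauberian iff it is Fredholm. For
compact $G$ this happens iff $\mu$ is invertible modulo $L_1(G)$.

{\rm (b)} The space $\mu*L_\infty(G)$ is norm dense in $L_\infty(G)$ iff $\mu$
is invertible in $M(G)$.
\end{co}
\pf (a) Fredholm operators are Tauberian. Conversely, a Tauberian $T_\mu$ is
invertible if $G$ is not compact \cite{cgg1}, and is Fredholm by Theorem
\ref{main} if $G$ is compact. In the compact case, the proof of Theorem
\ref{main} shows that convolution by $\mu*e_\Lambda+\delta_1-e_\Lambda$ is
invertible for some $\Lambda$. By Wendel's theorem this measure is invertible,
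and it differs from $\mu$ by a trigonometric polynomial. Finally, convolution
by an integrable function on a compact group is a compact operator. So $T_\mu$
is Fredholm whenever $\mu$ is invertible modulo $L_1(G)$.

(b) Only the direct implication needs proof. Convolution by $\mu$ on
$L_\infty(G)$ is the adjoint of $T=T_{\check\mu}$, where
$\check\mu(A)=\mu(A^{-1})$. If it has dense range, then $T^{**}$ is injective.
Were $T$ not Tauberian, \cite[Theorem 4.1.3]{gon} would give disjoint unit
vectors $x_l$ with $\|Tx_l\|\to0$. Some functional takes the value $1$ at every
$x_l$, so a weak$^*$ cluster point of $(x_l)$ would be a non zero vector
annihilated by $T^{**}$. Hence $T$ is Tauberian, and it is also injective. By
\cite{cgg1} or Theorem \ref{main}, according to the case, $T$ is invertible. By
Wendel's theorem, $\check\mu$ and $\mu$ are invertible. \qed

Theorem \ref{main} is special to $L_1$. On $G=\{-1,1\}^{\mathbb N}$ let $\nu$
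be the Riesz product $\prod_j(1+r_j/2)$, where the $r_j$ are the Rademacher
functions, and let $\mu=\nu-\delta_1/2$. If $1<p<\infty$, convolution by $\nu$
is a contraction from $L_p$ to $L_q$ for some $q>p$ \cite{bon}. Hence, for $f$
supported on $A$,
\[
\|\mu*f\|_p\ge\big(\tfrac12-m(A)^{1/p-1/q}\big)\|f\|_p.
\]
So the analogue of (\ref{small}) holds in $L_p$, although $\mu*r_j=0$ for every
$j$.

It is also important that only finitely many measures are involved. Nasseri
\cite{nas} recently constructed an operator between $L_1$ spaces that has
closed range and whose null space is spanned by the constants and the $r_j$.
After a change of variables, his Tauberian operator is a family of convolutions
on $\{-1,1\}^{\mathbb N}$ indexed by a probability space. By Theorem
\ref{main}, no finite family of convolutions has these properties.

\section{The examples}\label{examples}

A compact group $H$ has a {\em spectral gap} if there are $s_1,\dots,s_d\in H$
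for which the operator $f\mapsto\frac1d\sum_jf(s_j\,\cdot)$ has norm less than
one on the mean zero functions in $L_2(H)$. Passing to the list of all words of
a given length, we can make this norm as small as we please. Every compact
connected simple Lie group has a spectral gap; see \cite{bs}, and \cite{dri}
for $SO(3)$.

The matrices used in \cite{jnst} come from lossless expanders, and a spectral
gap is not known to provide such expanders in $H$. We get around this by
placing one fixed finite dimensional matrix at every vertex of a spectral
expander. This is Tanner's construction \cite{tan}, which was applied to
subspaces of $\ell_1^N$ by Guruswami, Lee and Razborov \cite{glr}. The fixed
matrix is provided by a known lemma.

\begin{lm}\label{gadget}
There is $\alpha>0$ such that for every $d\ge3$ there are $k\le d/3$ and a
linear map $B:\ell_1^d\to\ell_1^k$ with
\[
\sum_{j\in J}|\xi_j|\le\frac18\|\xi\|_1+\|B\xi\|_1
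\qquad(\xi\in\C^d,\ |J|\le\alpha d).
\]
\end{lm}
\pf By Kashin's theorem \cite{kas}, $\mathbb R^d$ has a subspace of codimension
$k=\lfloor d/3\rfloor$ on which $\sqrt d\,\|\cdot\|_2\le C_0\|\cdot\|_1$, where
$C_0$ is an absolute constant. Let $E$ be its complexification and put
$\alpha=(16C_0)^{-2}$. For $\zeta\in E$ and $|J|\le\alpha d$, the
Cauchy--Schwarz inequality gives
\[
\sum_{j\in J}|\zeta_j|\le2C_0\sqrt\alpha\,\|\zeta\|_1=\frac18\|\zeta\|_1.
\]
Take $B$ with null space $E$, scaled so that
$\|B\xi\|_1\ge\frac98\operatorname{dist}_{\ell_1}(\xi,E)$ for all $\xi$. The
assertion follows by comparing $\xi$ with a nearest point of $E$. \qed

\begin{thm}\label{matrix}
Let $H$ be an infinite compact group with a spectral gap. For some $d$ there is
a Tauberian convolution operator on $L_1(H)^d$, given by finitely supported
measures, whose null space is infinite dimensional.
\end{thm}
\pf Choose $s_1,\dots,s_d$, with $d\ge3$, so that the averaging operator has
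norm at most $\alpha/4$ on the mean zero functions. For measurable
$V,W\subset H$ we then have
\begin{equation}\label{mixing}
\frac1d\sum_{j=1}^dm\{x\in V:s_jx\in W\}
\le m(V)m(W)+\frac\alpha4\sqrt{m(V)m(W)}.
\end{equation}
Let $B$ and $k$ be as in Lemma \ref{gadget}. For $f\in L_1(H)^d$ put
\[
f'(y)=\big(f_j(s_j^{-1}y)\big)_{j=1}^d,\qquad
Tf(y)=\big(Bf(y),Bf'(y)\big)\in\C^{2k}.
\]
Since $2k<d$, adding zero coordinates makes $T$ a convolution operator on
$L_1(H)^d$. Let $E_\tau$ be the span of the matrix coefficients of an
irreducible representation $\tau$ of $H$. Then $T$ maps $E_\tau^d$ into
$E_\tau^{2k}$, so it annihilates a non zero element of $E_\tau^d$. There are
infinitely many inequivalent $\tau$, and so the null space of $T$ is infinite
dimensional.

Suppose now that $f$ vanishes off a set of measure at most $\alpha^2/4$. For
$t>0$ let $n_t(y)$ and $n_t'(y)$ be the numbers of coordinates of $f(y)$ and of
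$f'(y)$ whose modulus exceeds $t$. These two functions have the same integral
$w_t$, and
\[
w_t\le\alpha^2d/4,\qquad \int_0^\infty w_t\,dt=\|f\|.
\]
The sets $V_t=\{n_t>\alpha d\}$ and $W_t=\{n'_t>\alpha d\}$ have measure at
most $w_t/(\alpha d)$. A pair $(x,j)$ with $|f_j(x)|>t$ is counted both by
$n_t(x)$ and by $n'_t(s_jx)$. By (\ref{mixing}), the pairs with $x\in V_t$ and
$s_jx\in W_t$ have total measure at most $w_t^2/(\alpha^2d)+w_t/4\le w_t/2$.
Therefore
\begin{equation}\label{light}
\frac{w_t}2\le\int_{H\setminus V_t}n_t\,dm+\int_{H\setminus W_t}n'_t\,dm.
\end{equation}
For fixed $y$, the integral $\int_0^\infty n_t(y)1_{H\setminus V_t}(y)\,dt$ is
at most the sum of the $\lfloor\alpha d\rfloor$ largest of the numbers
$|f_j(y)|$. By Lemma \ref{gadget}, this sum is at most
$\frac18\|f(y)\|_1+\|Bf(y)\|_1$. The same holds for $f'$. Integrating
(\ref{light}) in $t$, we obtain
\[
\frac12\|f\|\le\frac14\|f\|+\|Tf\|.
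\]
So $T$ is Tauberian by Lemma \ref{local}. \qed

A second non abelian factor lets us replace the matrix by a single measure.

\begin{thm}\label{scalar}
Let $G=H\times K$, where $H$ and $K$ are infinite compact metrizable groups,
$H$ has a spectral gap, and $K$ has irreducible representations of arbitrarily
large dimension. For example, take $H=K=SO(3)$. Then there is $\mu\in M(G)$ such
that $T_\mu$ is Tauberian on $L_1(G)$ and has infinite dimensional null space.
There is also an injective convolution operator on $L_\infty(G)$ whose range is
norm dense and proper.
\end{thm}
\pf Let $T$ and $d$ be as in Theorem \ref{matrix}, and choose an irreducible
representation of $K$ of dimension $D\ge d$. Let $(\mu_{ij})$ be the matrix of
measures of the operator $T\oplus I$ on $L_1(H)^D$. Suitably normalized
coefficients of the representation form a system of matrix units
$(e_{ij})_{i,j\le D}$ in the convolution algebra $L_1(K)$, and
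$z=\sum_ie_{ii}$ is a central idempotent. Put
\[
\mu=\sum_{i,j}\mu_{ij}\otimes e_{ij}+\delta_1\otimes(\delta_1-z).
\]
Convolution by $\delta_1\otimes z$ is a projection on $L_1(G)$, and $T_\mu$ is
the identity on its null space. Its range consists of the functions
$\sum_{j,l}f_{jl}\otimes e_{jl}$ with $f_{jl}\in L_1(H)$. There $T_\mu$ acts as
$T\oplus I$ on each column $(f_{jl})_j$. So $T_\mu$ is similar to the direct sum
of $D$ copies of $T$ and an identity operator. This proves the first assertion.

For the second, we perturb by a compact operator as in \cite{jnst}, now keeping
translation invariance. Let $z_1,z_2,\dots$ be the central idempotents in
$L_1(G)$ associated with the irreducible representations of $G$. Each finite
dimensional space $z_l*L_1(G)$ is invariant under $T_\mu$. Choose scalars $\e_l$
such that $T_\mu+\e_lI$ is invertible on this space and
$\sum_l|\e_l|\,\|z_l\|_1<\infty$. Let $T_1$ be convolution by
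$\mu+\sum_l\e_lz_l$. By the Peter--Weyl theorem, $T_1$ is injective and has
dense range. It is a compact perturbation of $T_\mu$, so it is Tauberian and not
Fredholm. Being injective and Tauberian, $T_1$ has an injective second adjoint.
Thus the convolution operator $T_1^*$ on $L_\infty(G)$ is injective and has norm
dense range. It is not onto, because $T_1$ is not invertible. \qed

\begin{co}\label{dichotomy}
Let $G$ be a compact group with finitely many components; for example, a
compact Lie group or a compact connected group. The following are equivalent.

{\rm (a)} For all $n$ and $k$, every Tauberian convolution operator from
$L_1(G)^n$ into $L_1(G)^k$ is upper semi-Fredholm.

{\rm (b)} The identity component $G_0$ of $G$ is abelian.
\end{co}
\pf Let $q$ be the index of the open subgroup $G_0$. Splitting $G$ into left
cosets identifies $L_1(G)$ with $L_1(G_0)^q$, in a way that respects right
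translations by $G_0$. By Wendel's theorem, a convolution operator over $G$ is
then a convolution operator over $G_0$. So (b) implies (a) by Theorem
\ref{main}.

If $G_0$ is not abelian, it has a non abelian connected Lie quotient. Hence it
has a closed normal subgroup $G_1$ such that $H=G_0/G_1$ is a compact connected
simple Lie group. The Haar measure $m_1$ of $G_1$ is a central idempotent in
$M(G_0)$, and $m_1*L_1(G_0)$ is naturally identified with $L_1(H)$. Take the
matrix of the operator $T$ in Theorem \ref{matrix}. Replace each point mass
$\delta_s$ by $\delta_{\tilde s}*m_1$, where $\tilde s\in G_0$ is a lift of $s$,
and add $\delta_1-m_1$ to the diagonal entries. The resulting convolution
operator on $L_1(G_0)^d$ is the direct sum of $T$ and an identity operator. The
same matrix acts on $L_1(G)^d$ as the direct sum of $q$ copies of this operator,
one for each right coset of $G_0$. Thus (a) fails. \qed

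The examples leave two questions open. We do not know whether a single measure
on $SO(3)$ can define a Tauberian operator on $L_1(SO(3))$ that is not
Fredholm. Also, the proof of Corollary \ref{dichotomy} shows that condition (a)
holds for every compact group with an open abelian subgroup. We do not know
whether it holds for any other compact group.

\end{document}
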